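# The radiation from close collisions of slowly rotating black holes in the full nonlinear theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Bowen–York puncture data for any number of black holes, with arbitrary mass ratios and with separations, spins and momenta of a common small order λ. We show that the close limit approximation gives the leading asymptotic behavior of the exact vacuum evolution over its entire future. The radiated energy, the final mass and the recoil agree with Regge–Wheeler–Zerilli theory up to errors o(λ⁴), and the rescaled waveform converges in mean square on all of null infinity. The proof uses the known nonlinear stability theorems for the Kerr family, but requires no control of the perturbation series at late times. The emitted energy is confined between a lower bound from the Bondi mass loss and an upper bound from the horizon area. For rotating holes the second bound needs a new estimate of the spin that can be lost at late times.

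## I. Introduction

Two black holes that start inside a common horizon look, from outside, like a single distorted hole. Price and Pullin [1] used this observation to compute the emitted waves in linear perturbation theory. The method has since been applied to a spinning Bowen–York hole [2], to orbiting and spinning pairs [3,4], to recoil [5], and to post-Newtonian data [6]. Gleiser and Dominguez [7] treated two equal holes with parallel spins, total angular momentum $J$ and separation $L$. They obtained numerically

$$
\frac{E}{M}=7.8\times10^{-4}\frac{J^4}{M^8}-2.8\times10^{-5}\frac{J^2L^2}{M^6}+9.8\times10^{-5}\frac{L^4}{M^4}+\dots \tag{1}
$$

These calculations are formal, as is Gleiser's second order derivation of the final mass [8]. Ordinary perturbation theory controls the solution for a fixed time, whereas the total energy is an integral over all time. The nonlinear stability of the Kerr family, proved for slow rotation in [9] and for all subextremal spins in [10,11], shows that the solution settles down. It does not identify the mass that is lost, which is quadratic in the perturbation. The classical bound on that loss comes from the area of the initial horizon [12]. It also counts the energy that falls into the hole, and we shall see that it exceeds (1) by a factor of about 290 when $J=0$.

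In this paper we close this gap. We allow any number of holes, with fixed masses, and with positions, spins and momenta proportional to a small parameter λ. Let $M$ and $J$ be the ADM mass and angular momentum. Let $M_f$, $J_f$, $E_{\rm rad}$ and $\mathcal N$ be the final Kerr parameters, the radiated energy and the Bondi news of the exact solution. Let $E_{\rm cl}=O(\lambda^4)$ and $\mathcal N_{\rm cl}=O(\lambda^2)$ be the close limit predictions, given explicitly below. We prove that, as $\lambda\to0$,

$$
E_{\rm rad}=E_{\rm cl}+o(\lambda^4),\qquad M_f=M-E_{\rm cl}+o(\lambda^4),\qquad J_f^2=J^2+o(\lambda^4), \tag{2}
$$

$$
\int_{-\infty}^{\infty}du\oint|\mathcal N-\mathcal N_{\rm cl}|^2\,d\Omega=o(\lambda^4). \tag{3}
$$

No symmetry is assumed. To our knowledge, these are the first statements of this kind for the exact evolution.

The combination of mass loss and area increase goes back to Hawking and Penrose [12], and the second order balance that we use is that of Hollands and Wald [13]. Our contribution is to make the two bounds meet, and to control the rotational energy. The latter is of order $\lambda^2$, much larger than $E_{\rm cl}$, so even a small late transfer of spin could spoil the result.

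Section II constructs the data, and Section III describes their linear evolution. Section IV states the nonlinear results taken from the literature, and Section V introduces the conserved charges. We bound the loss of angular momentum in Section VI, prove (2) and (3) in Section VII, and end with some comments.

## II. Initial data

We use the puncture form of the Bowen–York construction [14], $g_{ij}=\Phi^4\delta_{ij}$ and $K_{ij}=\Phi^{-2}\hat K_{ij}$, with

$$
\hat K_{ij}=\sum_A\left\{\frac{3}{2\rho_A^2}\left[2P_{A(i}n_{Aj)}-(\delta_{ij}-n_{Ai}n_{Aj})P_A\cdot n_A\right]+\frac{6}{\rho_A^3}(S_A\times n_A)_{(i}n_{Aj)}\right\},
$$

$$
\Phi=\Phi_{BL}+\Phi_{Reg},\qquad \Phi_{BL}=1+\sum_A\frac{m_A}{2\rho_A},\qquad \nabla^2\Phi_{Reg}=-\frac{\hat K_{ij}\hat K^{ij}}{8\Phi^{7}}. \tag{4}
$$

Here $\rho_An_A=x-x_A$, and $\Phi_{Reg}$ is bounded and vanishes at infinity. The masses $m_A>0$ are fixed, and $x_A$, $S_A$, $P_A$ are λ times fixed vectors, with $\sum m_Ax_A=0$ and $\sum P_A=0$.

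We write $\epsilon=\lambda^2$. Rescaling all lengths by a factor $1+O(\epsilon)$ makes $M$ independent of λ. Our arguments apply equally to sequences in which the masses and the fixed vectors converge. The remainders in (2) and (3) are therefore uniform on compact sets of these parameters.

### A. Perturbative expansion of the initial data

Let $d$ be the distance to the nearest puncture. On bounded sets $|\hat K|\le C\lambda d^{-3}$ and $\Phi_{BL}\ge c/d$. At large $\rho=|x|$ we have $|\hat K|\le C\lambda\rho^{-3}$. Since $\Phi_{Reg}\geq0$, the source in (4) is bounded everywhere by $C\epsilon(1+\rho)^{-6}$.

By dominated convergence in the Poisson integral, $\Phi_{Reg}/\epsilon$ tends to the lowest order solution for a single spinning hole. Away from the origin, elliptic estimates give convergence of all derivatives. At infinity, $\Phi$ is a sum of multipoles with $\ell\le2$ and a remainder $O(\rho^{-4}\ln\rho)$.

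We compare the data with the Kerr metric $\bar g$ that has exactly the same $M$ and $J$, in quasi-isotropic coordinates. The terms linear in $J$ agree. On any region $\rho\ge\rho_1>0$ the difference is therefore $O(\epsilon\rho^{-2})$ in $g_{ij}$ and $O(\epsilon\rho^{-3})$ in $K_{ij}$. Divided by ε, it converges to data for a linear perturbation $h$ of Schwarzschild, containing only $\ell\le2$. The parts with $\ell\le1$ carry no mass, momentum or angular momentum, and are pure gauge.

### B. The Zerilli and Regge–Wheeler functions

The $\ell=2$ part depends on four symmetric tracefree tensors, each of order ε:

$$
I_{ij}=\sum m_Ax_A^{\langle i}x_A^{j\rangle},\quad D_{ij}=2\sum x_A^{\langle i}P_A^{j\rangle},\quad C_{ij}=\sum x_A^{\langle i}S_A^{j\rangle},\quad B_{ij}=S^{\langle i}S^{j\rangle},
$$

where $S=\sum S_A$. We write $I_{nn}=I_{ij}n^in^j$, and similarly for the others. We also set $r=\rho(1+M/2\rho)^2$ and $N=(2\rho-M)/(2\rho+M)$, so that $N^2=1-2M/r$.

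For even parity, put $h_{rr}=H_2Y/N^2$ and $h_{ab}=r^2(Kq^0_{ab}Y+G\,\nabla_a\nabla_bY)$, where $q^0$ is the unit sphere metric. Our data have $h_{ra}=0$, and the Zerilli–Moncrief function [15,16] is

$$
\psi_e=\left\{\frac{r(r-2M)}{3(2r+3M)}\Big[H_2-rK'-\frac{r-3M}{r-2M}K\Big]+\frac{r^2\,[K+(r-2M)G']}{2r+3M}\right\}Y .
$$

Expanding (4), and using $\partial_tg_{ij}=-2NK_{ij}$, gives the following contributions.

| Origin | $Y$ | $(H_2,K,G)$ |
|---|---|---|
| Masses | $I_{nn}$ | $96\,r^{-3}(1+N)^{-5}\,(1,1,0)$ |
| $\Phi_{Reg}$ | $\frac32B_{nn}$ | $-\frac{2}{5Mr^3}\,(1,1,0)$ |
| Kerr, to be subtracted | $\frac32B_{nn}$ | $\frac1{3M^2r^2}\,(2,\,-2-8M/r,\,-1-2M/r)$ |
| Momenta (time derivatives) | $\frac12D_{nn}$ | $Nr^{-3}\,(-12,15,3)$ |

The second line comes from the quadrupole part of $\Phi_{Reg}$, which is $-16S^2\rho^2P_2/[5M(2\rho+M)^5]$ [2].

For odd parity, the displaced spins give $\partial_th_{ra}=12X_a/(r^2\rho)$, where $X_a=-\varepsilon_a{}^b\nabla_bC_{nn}$. The Cunningham–Price–Moncrief function $\psi_o$ [16] is $-r/2$ times this coefficient. The initial values of the master functions of $\epsilon h$ are thus

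$$
\begin{aligned}
\psi_e&=\frac{16(7+5N)}{r(2r+3M)(1+N)^5}\,I_{nn}+\frac{3(8r+5M)}{5Mr^2(2r+3M)}\,B_{nn},&
\partial_t\psi_e&=\frac{3N(4r+3M)}{2r^2(2r+3M)}\,D_{nn},\\
\psi_o&=-\frac{24}{r^2(1+N)^2}\,C_{nn},&\partial_t\psi_o&=0 .
\end{aligned} \tag{5}
$$

The even parity profiles correspond to those of [2,3,7]. Because we have subtracted Kerr, the evolution equations have no source.

## III. The linear evolution

The functions $\psi_e$ and $\psi_o$ obey the $\ell=2$ Zerilli and Regge–Wheeler equations, $\partial_t^2\psi-\partial_{r^*}^2\psi+V\psi=0$. At null infinity they have the form

$$
\psi_e\to U_{nn}(u),\qquad \psi_o\to F_4(u)\,C_{nn},\qquad U_{ij}=F_1I_{ij}+F_2B_{ij}+F_3D_{ij}.
$$

Here $F_1,\dots,F_4$ are the radiation fields of the four radial profiles in (5), and do not depend on the configuration. The news $\mathcal N_{\rm cl}$ is the $u$ derivative of the corresponding strain [16], and

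$$
E_{\rm cl}=\frac1{32\pi}\int du\oint|\mathcal N_{\rm cl}|^2d\Omega=\frac15\int\left(\dot U_{ij}\dot U_{ij}+\dot F_4^2\,C_{ij}C_{ij}\right)du . \tag{6}
$$

We fix a time function $\tilde t$ that is regular on the future horizon and equals $t$ for $r\ge3M$. Its level sets $\Sigma_T$ extend inside the horizon. We need two facts from linear theory.

**(L1) Decay and scattering [17].** On bounded ranges of $r$, including the horizon, ψ and its derivatives tend to zero as $\tilde t\to\infty$. The same holds for the metric in the Regge–Wheeler gauge, which is obtained from ψ by a differential operator regular on the future horizon. Moreover,

$$
\frac{3}{16\pi}\sum_{e,o}\int_{t=T,\ r\ge3M}\left[(\partial_t\psi)^2+(\partial_{r^*}\psi)^2+V\psi^2\right]dr^*d\Omega\ \longrightarrow\ E_{\rm cl}\qquad(T\to\infty). \tag{7}
$$

**(L2) Hamiltonian reduction [15].** Let $G^{(1)}$ and $G^{(2)}$ be the linear and quadratic parts of the Einstein tensor. The Killing energy of the effective stress tensor $-G^{(2)}[\epsilon h,\epsilon h]/8\pi$ on $\{t=T,\ r\geq 3M\}$ equals the left side of (7), up to surface terms. These are quadratic in the perturbation and a finite number of its derivatives.

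A gauge change $h\to h+\mathcal L_Xg$ changes $G^{(2)}$ by $-G^{(1)}[\mathcal L_Xh+\frac12\mathcal L_X^2g]$. It therefore affects only the surface terms in (L2).

## IV. The nonlinear spacetime

We rely on three known results.

**(S1) Approach to Kerr.** Consider vacuum data on $\{\tilde t=0,\ r\ge M\}$ that differ from Schwarzschild data of mass $M$ by

- terms in $r^{-2}$ and $r^{-3}$, and a remainder $O(r^{-3-\nu})$, in the metric;
- terms in $r^{-3}$ and $r^{-4}$, and a remainder $O(r^{-4-\nu})$, in the extrinsic curvature.

Here $\nu>0$, and all terms are small together with sufficiently many derivatives. Then there are a Kerr metric $g_f$, a number $p>2$, and coordinates in which

$$
|\partial^k(g-g_f)|\le C_k(1+\tilde t)^{-p} \tag{8}
$$

on bounded ranges of $r$. The event horizon $\mathcal H$ is a smooth graph over that of $g_f$ and obeys the same bound. As the data tend to Schwarzschild, $(M_f,J_f)\to(M,0)$, and on bounded time intervals the coordinates and the horizon tend to the Schwarzschild ones.

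This is Hintz's theorem (Theorem 1.1 of [10], with the class of data and the consequences stated after it; see [18] for the horizon). We use it in the usual sense of a small data theorem: for each $k$, one constant $C_k$ serves for a sufficiently small ball of sufficiently regular data. We do **not** assume that $C_k$ is proportional to the size of the data, or even that it is small.

**(S2) Bondi balance [9,11,19].** The ADM four-momentum is the sum of the radiated four-momentum $\frac1{32\pi}\int du\oint|\mathcal N|^2(1,n)\,d\Omega$ and a future timelike vector of norm $M_f$. In the ADM rest frame this gives

$$
M_f\le M-E_{\rm rad}. \tag{9}
$$

**(S3) The external region [20].** Suppose that data on $r\ge R_0\gg M$ differ from Kerr data by $O(\epsilon)$, in a weighted Sobolev norm with fall-off faster than $r^{-3/2}$. Their development has a double null foliation reaching null infinity, in which the metric, connection and curvature differ from their Kerr values by $O(\epsilon)$.

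In particular, let $\underline\alpha$ be the curvature component equivalent to $\Psi_4$, minus its Kerr value. Its Bianchi equation gives $\partial_r(r\underline\alpha)=O(\epsilon r^{-2})$, in mean square over the angles and over any bounded interval of $u$. The limit of $r\underline\alpha$ is a fixed multiple of $\partial_u\mathcal N$.

We also use the standard dependence of solutions on their data over a finite time, in weighted Sobolev spaces [21]. For each fixed $T$, the solution exists up to $\Sigma_{T+1}$ when λ is small. There are coordinates in which $H=g-\bar g$ satisfies

$$
|\partial^jH|\le C_{T,j}\,\epsilon\,r^{-7/4-j},\qquad H/\epsilon\to h, \tag{10}
$$

with convergence in the same weighted norms. The relevant domain of dependence meets the initial slice in a region $\rho\geq\rho_1>0$, so the punctures play no role. The slice $\Sigma_0$ agrees with the initial one at large $r$, so (S1) applies by Section II A. By (10), (S3) applies on every $\Sigma_T$.

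From now on $M=1$.

## V. Conserved charges

For each Killing vector ξ of a Kerr metric there is a two-form, linear in $H$, whose exterior derivative is dual to $G^{(1)}_{\mu\nu}[H]\xi^\nu/8\pi$ [22]. In vacuum, $G^{(1)}[H]=-G^{(2)}[H,H]+O(H^3)$. The integrals of this form over two homologous spheres therefore differ by an integral quadratic in $H$.

Let $Q_J$ be the charge for the axial Killing vector, and $Q_\chi$ that for the horizon generator $\chi=\partial_t+\Omega_H\partial_\varphi$. At spatial infinity they equal $\delta J$ and $\delta M-\Omega_H\delta J$. On the initial slice both vanish there, by the choice of $\bar g$. They remain zero, since by (10) the flux through a large cylinder is $O(r^{-5/2})$. The same bound makes the volume integrals converge.

For a sphere $S$, let $\ell$ be the outgoing null normal with $\ell(\tilde t)=1$, and θ its expansion. Let $\underline\ell$ be the other null normal, with $\ell\cdot\underline\ell=-1$. For $X$ tangent to $S$, put

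$$
\omega(X)=-\underline\ell\cdot\nabla_X\ell,\qquad J_S[X]=-\frac1{8\pi}\oint_S\omega(X)\,dA .
$$

All these quantities are computed with $g$. If $S$ is a cut of the horizon of $\bar g$, the charges are the first variations of geometric quantities [22,23]:

$$
J_S[\partial_\varphi]=J+Q_J(S)+O(\|H\|_S^2), \tag{11}
$$

$$
\frac{\bar\kappa}{8\pi}\big(A(S)-\bar A\big)-\frac1{8\pi}\oint_S\theta\,dA=Q_\chi(S)+O(\|H\|_S^2). \tag{12}
$$

Here $\bar A$ and $\bar\kappa$ are the area and surface gravity of $\bar g$, and $\|H\|_S$ is a $C^2$ norm near $S$.

We shall apply these formulas to cuts of the true event horizon. At a fixed time such a cut is a graph $r=\bar r_++s$, with $s\to0$ as $\lambda\to0$. Its expansion is

$$
\theta=\mathcal Ls+O(\|H\|)+O(\|s\|^2).
$$

In the Schwarzschild limit $\mathcal L$ is a positive multiple of $1-\Delta_{S^2}$. It is therefore invertible for small λ, and Schauder estimates give

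$$
\|s\|\le C\big(\|\theta\|+\|H\|\big). \tag{13}
$$

Here and below, unlabelled norms are local Hölder norms of sufficiently high fixed order. A coordinate change of size $\|s\|$, supported near the cut, moves it to $r=\bar r_+$. After this change (11) and (12) apply.

## VI. The loss of angular momentum

In this section we show that, for some $c>0$,

$$
J_f^2\ge J^2-C\epsilon^{2+c}. \tag{14}
$$

Let $S_v$, $v\ge1$, be the cuts $\tilde t=v$ of $\mathcal H$. Near $S_1$ we use the coordinates of (10). At later times we use those of (S1), adjusted so that $\mathcal H$ is the horizon of $g_f$. Both systems tend to Schwarzschild coordinates on bounded time intervals, so they can be joined without affecting (8).

The metric $q$ of the cuts, the shear σ and the inaffinity κ of $\ell$ satisfy the kinematic, Raychaudhuri and Damour equations [24]:

$$
\mathcal L_\ell q=2\sigma+\theta q,\qquad \mathcal L_\ell\theta=\kappa\theta-\tfrac12\theta^2-|\sigma|^2,\qquad \mathcal L_\ell\omega+\theta\omega=d\kappa+\tfrac12d\theta-{\rm div}\,\sigma . \tag{15}
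$$

Since $\kappa>0$ and $\theta\to0$, we have $\theta\ge0$. With $A_f$ the final area, define

$$
\mu=\epsilon^2+A_f-A(S_1)=\epsilon^2+\int_1^\infty dv\oint\theta\,dA .
$$

So far we know only that $\mu\to0$. We write $Z\prec\mu^b$ if, for every $\eta>0$, $Z\le C_\eta\mu^{b-\eta}$ for small λ.

### A. Shear and expansion

By (8), θ and σ are $O(v^{-p})$, together with their derivatives. The flow of the generators differs from a rigid rotation by a term integrable in $v$. Angular norms may therefore be taken, with uniform constants, in coordinates carried along the generators.

On the strip $n\le v\le n+1$, interpolation between $L^1$ and $C^k$ gives

$$
\|\theta\|\le C\,\mu_n^{1-\eta}\,n^{-p\eta},
$$

where $\mu_n$ is the increase of area in the strip, and η is as small as we like for large $k$. We can sum over $n$ by Hölder's inequality, since $\sum\mu_n\le\mu$ and $\sum n^{-p}<\infty$.

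Next, the Raychaudhuri equation gives

$$
\int_1^\infty dv\oint|\sigma|^2dA=\oint_{S_1}\theta\,dA+\int_1^\infty dv\oint\big(\kappa\theta+\tfrac12\theta^2\big)dA\prec\mu .
$$

Interpolating in the angular derivatives of σ, we obtain altogether

$$
\sup_v\|\theta\|+\int_1^\infty\|\theta\|\,dv+\int_1^\infty\|\sigma\|^2dv\prec\mu . \tag{16}
$$

On $S_1$, (13) now gives $\|s\|\le C(\epsilon+\mu^{3/4})$. The charge $Q_\chi(S_1)$ is quadratic in $H$, and $\theta\ge0$. Hence (12) yields

$$
A_f\ge A(S_1)\ge\bar A-C(\epsilon^2+\mu^{3/2}). \tag{17}
$$

The Kerr mass

$$
\mathcal M(A,J^2)=\left(\frac{A}{16\pi}+\frac{4\pi J^2}{A}\right)^{1/2}
$$

is smooth near Schwarzschild, with positive derivatives in both $A$ and $J^2$. Since $M_f\le M$, it follows that

$$
J_f^2\le J^2+C\mu,\qquad A_f\le\bar A+C\max(J^2-J_f^2,\,0). \tag{18}
$$

In particular, $|J|$ and $|J_f|$ are both $O(\mu^{1/4})$.

### B. Late times

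We split the horizon at

$$
\tau=\mu^{-\beta},\qquad \frac1{2p}<\beta<\frac14 .
$$

Such a β exists precisely because $p>2$. For some $c>0$ we then have

$$
\tau^{-p}\le\mu^{1/2+c},\qquad \tau^{1-2p}\le\mu^{3/4+c},\qquad \tau\mu\le\mu^{3/4+c}. \tag{19}
$$

We allow $c$ to decrease from line to line.

In its standard angular coordinates, the horizon of $g_f$ has area form $R_f^2d\Omega$ and metric $R_f^2q^0+O(J_f^2)$. Let $\varphi_e$ be the rotation field of $q^0$ about a unit vector $e$. Define the vector $\mathbf j$ by $e\cdot\mathbf j=J_{S_\tau}[\varphi_e]$.

By (8), the components of $\mathbf j$ orthogonal to the final spin axis are $O(\tau^{-p})$. For the axial component we use (11) with $g_f$ as the background. The charge tends to zero as $v\to\infty$, and its flux through $\mathcal H$ is $O(v^{-2p})$. That component is therefore $|J_f|+O(\tau^{1-2p})$. By (19),

$$
|\mathbf j|^2\le J_f^2+C\mu^{1+c}. \tag{20}
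$$

### C. Intermediate times

Carry the angular coordinates of $S_\tau$ back along the generators, together with $q^0$, $d\Omega$ and $\varphi_e$. The first equation in (15), with (16) and the Cauchy–Schwarz inequality, gives

$$
\sup_{1\le v\le\tau}\|q-R_f^2q^0\|\le C\Big(\tau^{-p}+J_f^2+\int_1^\tau(\|\sigma\|+\|\theta\|)\,dv\Big)\prec(\tau\mu)^{1/2}. \tag{21}
$$

Define $w$ by $w\,dA=R_f^2d\Omega$, and put $X=w\varphi_e$. Since $w=1+O(\tau^{-p})$ on $S_\tau$ and $\mathcal L_\ell\ln w=-\theta$, we have $|w-1|\le C\mu^{1/2+c}$ throughout.

The field $X$ is divergence free on every cut, and

$$
J_{S_v}[X]=-\frac{R_f^2}{8\pi}\oint\omega(\varphi_e)\,d\Omega .
$$

When we differentiate, the gradients in the Damour equation drop out, leaving

$$
\frac{d}{dv}J_{S_v}[X]=\frac1{8\pi}\oint\Big[\theta\,\omega(X)-\tfrac12\sigma^{ab}\mathcal L_Xq_{ab}\Big]dA .
$$

Now $\varphi_e$ is a Killing field of $q^0$, so $\mathcal L_Xq\prec(\tau\mu)^{1/2}$ by (21). Also $\int_1^\tau\|\sigma\|\,dv\prec(\tau\mu)^{1/2}$, and ω is bounded. The total change of $J_{S_v}[X]$ between $v=1$ and $v=\tau$ is therefore $\prec\tau\mu$.

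On the two end cuts $\omega=O(\mu^{1/4})$. Replacing $X$ by $\varphi_e$ there costs $O(\mu^{3/4+c})$. Thus, uniformly in $e$,

$$
J_{S_1}[\varphi_e]=e\cdot\mathbf j+O(\mu^{3/4+c}). \tag{22}
$$

### D. The initial cut

There are now two systems of angles on $S_1$: the transported ones, and those of $\bar g$. In the second system $q$ is round up to $O(J^2+\epsilon+\|s\|)=O(\mu^{1/2})$. By (21), the two unit sphere metrics differ by an amount $\varrho\prec(\tau\mu)^{1/2}$.

The three Cartesian coordinate functions of the first sphere are eigenfunctions, with eigenvalue 2, of a Laplacian that is within $O(\varrho)$ of that of the second. By elliptic estimates they lie within $O(\varrho)$ of linear functions. Their orthonormality makes the resulting linear map orthogonal up to $O(\varrho)$. So the two systems of angles differ by an orthogonal map and a diffeomorphism within $O(\varrho)$ of the identity.

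We extend this diffeomorphism to a coordinate change supported near $S_1$. Afterwards the axial field $\partial_\varphi$ of $\bar g$ coincides on $S_1$ with one of the $\varphi_e$, and $\|H\|\prec(\tau\mu)^{1/2}$ in the affected region. Since $Q_J$ vanishes at infinity, (11) gives, for this $e$,

$$
J_{S_1}[\varphi_e]=|J|+O(\mu^{3/4+c}). \tag{23}
$$

From (22) and (23), $|J|\le|\mathbf j|+C\mu^{3/4+c}$. Squaring, and using (20) and $|\mathbf j|=O(\mu^{1/4})$, we find

$$
J^2-J_f^2\le C\mu^{1+c}.
$$

Together with (17) and (18), this implies $\mu\le C\epsilon^2+C\mu^{1+c}$. As $\mu\to0$, we conclude that

$$
\mu\le C\epsilon^2, \tag{24}
$$

and (14) follows.

## VII. Radiated energy and waveforms

### A. The upper bound

Fix a large $T$. By a coordinate change of size $O(\epsilon)$, we arrange that near $\Sigma_T\cap\{r\le3\}$ the limit $h$ in (10) is in the Regge–Wheeler gauge and has no $\ell\le1$ part. By (L1), its norm there is a number $\eta_T$ that tends to zero as $T\to\infty$.

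Equations (16) and (24) give $\|\theta\|=o(\epsilon)$. By (13), the cut $S=\mathcal H\cap\Sigma_T$ is displaced by at most $\epsilon\,(C\eta_T+o(1))$. We move it to $r=\bar r_+$ and integrate the conservation law for $Q_\chi$ from $S$ to infinity.

The contributions are as follows.

- The region $r\le3$ gives $\epsilon^2[O(\eta_T^2)+o(1)]$, as does the remainder in (12).
- In $r\ge3$, the cubic terms, the term in $\Omega_H=O(\lambda)$, and the difference between $\bar g$ and Schwarzschild all give $o(\epsilon^2)$.
- What remains is the energy in (L2). Its surface term at $r=3$ is $O(\epsilon^2\eta_T^2)$, and that at infinity vanishes by the fall-off (10).

Since $Q_\chi$ vanishes at infinity, $-Q_\chi(S)$ equals the left side of (7) up to these errors. We now use $A_f\ge A(S)$ and $\theta\ge0$ in (12), and let first $\lambda\to0$ and then $T\to\infty$. This gives

$$
\frac{\bar\kappa}{8\pi}(A_f-\bar A)\ge-E_{\rm cl}-o(\epsilon^2). \tag{25}
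$$

Because $\partial\mathcal M/\partial A=\bar\kappa/8\pi$, equations (14) and (25) bound $M_f$ from below. With (9),

$$
E_{\rm rad}\le M-M_f\le E_{\rm cl}+o(\epsilon^2). \tag{26}
$$

### B. The lower bound

By (26), $\mathcal N/\epsilon$ is bounded in $L^2(du\,d\Omega)$. Let $\mathcal N_*$ be any weak limit as $\lambda\to0$.

Given a bounded interval of $u$, choose $T$ so large that the interval lies in the external region of $\Sigma_T$, and apply (S3). On the cylinder $r=R$, the quantity $r\underline\alpha/\epsilon$ differs from its value at null infinity by $O(1/R)$, uniformly in λ.

At fixed $R$, (10) shows that $\underline\alpha/\epsilon$ tends to the linearized curvature component of $h$. Indeed, this component is gauge and frame independent to first order. The $O(\epsilon)$ differences between the foliations thus contribute only $o(\epsilon)$. The labels $u$ and $n$ differ from those of the Bondi rest frame by $o(1)$, which does not affect a limit of distributions.

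Letting $\lambda\to0$ and then $R\to\infty$, we obtain

$$
\partial_u\mathcal N_*=\partial_u\mathcal N_{\rm cl}/\epsilon
$$

on every bounded interval. Both $\mathcal N_*$ and $\mathcal N_{\rm cl}/\epsilon$ are square integrable over the whole $u$ axis, so they are equal. Hence $\mathcal N/\epsilon$ converges weakly to $\mathcal N_{\rm cl}/\epsilon$. The norm is weakly lower semicontinuous, so

$$
E_{\rm rad}\ge E_{\rm cl}-o(\epsilon^2). \tag{27}
$$

Equations (26) and (27) prove the first two statements in (2). With $M_f$ now known, (25) and the formula for $\mathcal M$ give $J_f^2\le J^2+o(\epsilon^2)$. Together with (14), this is the third statement. Finally, weak convergence and convergence of the norms imply strong convergence, which is (3). ∎

### C. Consequences

By (3), every bounded quadratic functional of the news is given by linear theory up to $o(\lambda^4)$. One example is the radiated linear momentum. The multipole flux formula [25], with effective mass and current quadrupoles whose second derivatives are $U_{ij}$ and $-\frac34F_4C_{ij}$, gives

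$$
P^i_{\rm rad}=-\frac4{15}\,\varepsilon^{ijk}\,C_{kl}\int\dot U_{jl}\,\dot F_4\,du+o(\lambda^4).
$$

The final hole recoils with velocity $-P_{\rm rad}/M+o(\lambda^4)$.

Another example is the angular momentum carried by a fixed multipole at frequencies above any fixed positive value. For the orbiting holes of [3], the Zerilli and Teukolsky computations of the radiated angular momentum disagreed. In each such band, the exact solution agrees at leading order with the solution of the Zerilli equation.

For the configuration of [7] we have $C=D=0$ and

$$
I_{ij}I_{ij}=\frac{M^2L^4}{24},\qquad B_{ij}B_{ij}=\frac{2J^4}{3},\qquad I_{ij}B_{ij}=-\frac{ML^2J^2}{12}.
$$

As $(J,L)\to0$ along any path, the exact radiated energy is therefore

$$
E_{\rm rad}=\frac{2J^4}{15}\int\dot F_2^2\,du-\frac{ML^2J^2}{30}\int\dot F_1\dot F_2\,du+\frac{M^2L^4}{120}\int\dot F_1^2\,du+o(J^4+L^4). \tag{28}
$$

These are the three terms evaluated numerically in (1). We have not recomputed their values, and the proof does not use them.

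The leading term in (28) is positive unless $J=L=0$. When $D=0$, the master functions are even in $t$. If one of them had no outgoing radiation at infinity, it would have no incoming radiation either. Its Fourier components would then vanish, because the potential barrier transmits at every nonzero frequency. The profiles multiplying $I$ and $B$ in (5) are linearly independent, so $E_{\rm cl}=0$ only if $I=B=C=0$.

## VIII. Final comments and conclusions

We have shown that, for close and slowly rotating punctures, linear theory determines the leading radiated energy, final mass, recoil and waveform of the exact solution. Nonlinear effects, however late they act, contribute only at higher order.

It is instructive to compare this with the area bound for $J=0$. Put $\rho=\frac M2e^s$. At the throat, the relative perturbation of Φ is $y=L^2P_2/2M^2$, and its $s$ derivative is $-\frac52y$. To second order, the area of a graph $s(n)$ is

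$$
4M^2\oint\big(1+\tfrac12s^2+\tfrac12|\nabla s|^2-10\,sy+6y^2\big)\,d\Omega .
$$

Its minimum is $16\pi M^2(1-2L^4/35M^4)$. The area theorem on the initial slice thus gives $E_{\rm rad}\le L^4/35M^3$ at leading order. This is about 290 times the value in (1), which by (28) is the true asymptotic coefficient, to the accuracy of that numerical integration.

The result has definite limits. The remainders are $o(\lambda^4)$, with no rate. We do not justify the terms of order $J^2L^4$ in the energy found in [7], nor the total radiated angular momentum of order $JL^4$ found there. When $J$ is of order λ, we obtain only $|J_f|-|J|=o(\lambda^3)$. Rapidly rotating remnants are not covered, because Section VI uses the smallness of $J$. Finally, that section needs the exponent $p>2$ of the recent preprint [10]. The earlier rate, slightly above 1, would not be sufficient for this argument.
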